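# Free Markov categories with conditionals and their completeness for measure-theoretic probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markov categories with conditionals are the usual setting for synthetic probability. We prove that their axioms are complete for equations. Consider two string diagrams built from arbitrary kernels, arbitrary functions and arbitrarily nested conditionals. If they agree for all standard Borel spaces, then they agree in every Markov category with conditionals. The proof gives a computable normal form, and hence a decision procedure and an explicit description of free Markov categories with conditionals. The countably generated ones embed into the category of Borel Markov kernels. As applications, we answer a question and prove a conjecture of Fritz and Liang, and we extend $d$-separation to diagrams containing conditionals.

## 1. Introduction

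**Markov categories** describe probability through the ways in which Markov kernels can be composed and their outputs copied and discarded [1, 2]. Many of the deeper results in this framework, such as those of [3, 4], also assume the existence of **conditionals**. The motivating example is $\mathsf{BorelStoch}$, the category of standard Borel spaces and Markov kernels.

Fritz and Liang [5] identified the morphisms of the free Markov category $\mathsf{FreeMarkov}_\Sigma$ with normalized string diagrams. This determines which equations follow from the bare axioms. It does not cover conditioning, and it leaves open whether the axioms prove everything that is true of Markov kernels. We settle both points for equations:

- Every equation between kernels, functions and nested conditionals that holds in $\mathsf{BorelStoch}$ holds in all Markov categories with conditionals. Whether it holds is decidable (Theorem 2.2).
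- We construct free Markov categories with conditionals, and embed the countably generated ones into $\mathsf{BorelStoch}$ (Theorem 7.1).
- Every $\mathsf{FreeMarkov}_\Sigma$ is positive and causal. We determine when it has conditionals and when it is representable, which settles the question and the conjecture in the introduction of [5] (Corollary 7.2).
- We give a sound and complete separation criterion for conditional independence in diagrams with latent variables, repeated boxes and conditionals (Theorem 8.1).

In particular, no further axiom satisfied by $\mathsf{BorelStoch}$, such as representability or the existence of countable Kolmogorov products, can prove a new equation of this kind.

### Related work

Completeness theorems with uninterpreted generators are known for traced monoidal categories [6], dagger compact closed categories [7] and hypergraph categories [8]. They use finite-dimensional matrices and involve no conditioning. In probability, there are complete calculi for particular interpreted generators, including Boolean circuits with coins and observations [9] and Gaussian programs [10]. Rischel [11] characterizes $\mathsf{BorelStoch}$ by a universal property involving additional structure. We know of no earlier completeness theorem for the axiom of conditionals.

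Our proof uses the conditional products of Dawid and Studený [12] and a version of the moralization argument for Bayesian networks [13]. Section 5 builds on Lovász's method of counting homomorphisms [14]. Faben and Jerrum [15] showed that this method works modulo a prime $q$ for graphs without automorphisms of order $q$. Our cancellation rule is an analogue of their reduction by automorphisms.

### Are finite sets enough?

They are not. Take states $p:I\to X$ and $r:I\to Y$, and let $c:X\otimes X\to Y$ be a conditional of $p\otimes p\otimes r$. In $\mathsf{FinStoch}$ we always have
$$c\circ\mathsf{copy}_X\circ p=r.$$
If $p$ is atomless, then $c$ is arbitrary on the diagonal and the equation can fail. A normal form must therefore detect when a conditional is evaluated outside the region on which it is determined.

### Equations and implications

The theorem does not extend to implications between equations. Every idempotent $e$ in $\mathsf{BorelStoch}$ is balanced [16], so $(\mathrm{id}\otimes e)\circ\mathsf{copy}\circ e$ is symmetric in its two outputs. Finite sets and multivalued functions form a Markov category with conditionals in which this fails, as $e(0)=\{0,1\}$, $e(1)=\{1\}$ shows. Moreover, implications include the word problem for monoids and so are undecidable.

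### Notation and conventions

A **diagram** is a morphism of $\mathsf{FreeMarkov}_\Sigma$. We use the universal property from [5] to specify Markov functors on generators, and we suppress coherence isomorphisms. The generating objects are called **sorts**. A tuple of variables may have repeated entries, and we sometimes write a tuple for its set of entries.

## 2. Conditionals and the completeness theorem

Let $f:A\to X\otimes Y$ have marginal $f_X:A\to X$. A **conditional** of $f$ is a morphism $c:X\otimes A\to Y$ with
$$f=(\mathrm{id}_X\otimes c)\circ(\mathsf{copy}_X\otimes\mathrm{id}_A)\circ(f_X\otimes\mathrm{id}_A)\circ\mathsf{copy}_A .$$
Both $\mathsf{FinStoch}$ and $\mathsf{BorelStoch}$ have conditionals [2, Section 11].

**Definition 2.1.** A **signature with conditionals** is a monoidal signature $\Sigma$ in which each box has a rank in $\mathbb N$ and is declared **generic**, **deterministic** or **conditional**. Each conditional box $c:X\otimes A\to Y$ comes with a diagram $f_c:A\to X\otimes Y$ whose boxes have smaller rank than $c$.

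An **interpretation** in $\mathsf C$ is a Markov functor $F:\mathsf{FreeMarkov}_\Sigma\to\mathsf C$ that sends deterministic boxes to deterministic morphisms. It is a **model** if $F(c)$ is a conditional of $F(f_c)$ for every conditional box $c$.

Thus a model may use any version of each conditional.

**Theorem 2.2.** *For parallel diagrams $\alpha,\beta$ over a signature with conditionals, the following are equivalent:*

(a) *$F(\alpha)=F(\beta)$ for every model in every Markov category with conditionals.*

(b) *$F(\alpha)=F(\beta)$ for every model in $\mathsf{BorelStoch}$.*

(c) *$\alpha$ and $\beta$ have the same normal form (Definition 6.2).*

*For finite signatures, these conditions are decidable, uniformly in the signature.*

Condition (a) amounts to derivability from the axioms, where a derivation may introduce further conditional boxes. Indeed, if we repeatedly adjoin conditional boxes for all diagrams and impose the defining equations, the resulting syntactic category has conditionals.

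The proof occupies Sections 3–6. It uses the following facts about a Markov category with conditionals.

Let $p$ be a state on a tensor product indexed by a finite set of variables. The **law** $p_w$ of a tuple $w$ is obtained from $p$ by copying, discarding and permuting. If the entries of $z$ occur in $w$, we write $p_w\ltimes k(z)$ for the state obtained by applying $k$ to a copy of $z$ and appending its output. Two such extensions of $p_w$ commute.

For disjoint sets of variables, $A\perp B\mid T$ means that $p_{T,A,B}=p_T\ltimes h(T)\ltimes k(T)$ for some $h$ and $k$.

- **(P1)** This relation is symmetric. Moreover, $A\perp B\cup B'\mid T$ holds if and only if both $A\perp B\mid T$ and $A\perp B'\mid T\cup B$ hold.
- **(P2)** Let states on $V$ and $V'$ have the same marginal on $S=V\cap V'$. They are the marginals of a unique state on $V\cup V'$ with $V\setminus S\perp V'\setminus S\mid S$, their **conditional product**.
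- **(P3)** If $p_{S,y}=p_S\ltimes k(z)$ and $y\setminus S\perp W\mid S$, then $p_{S\cup W,y}=p_{S\cup W}\ltimes k(z)$.

The first two are the semigraphoid laws and the conditional product construction [2, Section 12]. For (P3), the independence gives $p_{S,y,W}=p_{S,y}\ltimes h(S)$ for some $h$, and the extensions by $h$ and $k$ commute.

## 3. Construction of networks

Our normal forms are formal densities: products of boxes, divided by formal integrals of expressions of the same kind. Fix infinitely many variables of each sort. An **atom** is an expression $g(z;y)$. Here $g$ is a box with at least one output, $z$ is a tuple of variables for its inputs, and $y$ is a tuple of distinct further variables for its outputs.

**Definition 3.1.** Fractions and blocks are defined by simultaneous recursion.

(a) A **fraction** $D$ on a finite set of variables $V$ consists of a finite set of atoms, its numerator, and a finite multiset of blocks, its denominator. These are its **factors**, and their variables must lie in $V$. Two variables are **adjacent** if some factor contains both.

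(b) For $K\subseteq V$, let $D_K$ consist of the factors containing a variable of $K$. Their other variables form the **boundary** $\partial K$, and we regard $D_K$ as a fraction on $K\cup\partial K$. We call $K$ **cancellable** if $\int_K D_K$ occurs in the denominator of $D$.

(c) A **block** is an expression $\int_K E$, where $K$ is nonempty and connected in the fraction $E=E_K$, this fraction has at least one factor, and no subset of $K$ is cancellable in it. The variables in $K$ are bound and may be renamed. The variables of the block are those in $\partial K$.

The **depth** of a block is the nesting depth of its integral signs.

If $K$ is cancellable, then $D-K$ is the fraction on $V\setminus K$ obtained by deleting $D_K$ and one occurrence of $\int_KD_K$. Conversely, to **attach** a block $\int_KE$ with variables in $V$, we choose $K$ fresh and multiply by $E/\int_KE$.

A **retract** of $D$ is the result of zero or more cancellations. A **network** is a fraction that retracts to the empty fraction, which has no variables and no factors. Every variable of a network occurs in a factor.

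Two sets $K,L$ are **twins** if $\partial K=\partial L$ and some renaming $K\to L$ carries $D_K$ to $D_L$.

**Lemma 3.2.** *Distinct cancellable sets $K,L$ are disjoint and nonadjacent. If they are twins, then exchanging them is an automorphism of $D$. Otherwise they can be cancelled in either order, with the same result.*

*Proof.* Let $\psi$ and $\chi$ be the blocks of $K$ and $L$, and assume that $\chi$ is at least as deep as $\psi$. Then $\chi$ is not a factor of $D_K$, so $\partial L\cap K=\emptyset$. Since $K$ is connected, it is either contained in $L$ or disjoint from $L\cup\partial L$.

If $K\subsetneq L$, then $\partial K$ meets $L$ because $L$ is connected. So $\psi$ is a factor of $D_L$, and $K$ is cancellable in $D_L$. This contradicts $\chi$ being a block.

Hence $K$ and $L$ are disjoint and nonadjacent. Cancelling $K$ therefore leaves $D_L$ unchanged, and it removes an occurrence of $\chi$ only if $\chi=\psi$, that is, only if they are twins. The remaining claims follow. ∎

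For $U\subseteq V$, call $D$ **$U$-reduced** if every cancellable set meets $U$. Cancelling sets disjoint from $U$ eventually gives a $U$-reduced retract, the **core** $\operatorname{core}_U(D)$. By Lemma 3.2 and induction on $|V|$, it is unique up to isomorphism over $U$, meaning a renaming that fixes $U$ pointwise. So a retract containing $U$ has the same $U$-core as $D$. Taking $U=\emptyset$ shows that retracts of networks are networks.

### Gluing

Let $D,D'$ be networks on $V,V'$ whose cores over $S=V\cap V'$ are isomorphic. Choose a sequence of cancellations from $D'$ to its $S$-core $C$. Let $K_1,\dots,K_m$ be the connected components of the complement of $S$ in $C$. Each $\int_{K_i}C_{K_i}$ is a block, because $C$ is $S$-reduced. Let $K_{m+1},\dots,K_n$ be the cancelled sets in reverse order.

The **gluing** $D^*$ is obtained from $D$ by attaching the blocks of $K_1,\dots,K_n$ in this order. It is a network on $V\cup V'$. Each of its factors lies within $V$ or within $V'$, and its atoms are those of $D$ together with those of $D'$.

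**Lemma 3.3.** *Both $D$ and $D'$ are retracts of $D^*$.*

*Proof.* For $D$ this holds by construction. The new factors contain no variable of $V\setminus S$, so the cancellations that take $D$ to its $S$-core can also be performed in $D^*$. What remains of $V\setminus S$ then consists of twins of $K_1,\dots,K_m$. Cancel these against the first $m$ attached blocks. The two cores have the same factors within $S$, so the result is $D'$. ∎

**Example 3.4.** Write $\bar g(z;y)=g(z;y)/\int_y g(z;y)$. Gluing two copies of $\bar p(x)\bar g(x;y)$ over $y$ gives
$$\bar p(x)\,\bar g(x;y)\cdot\frac{p(x')\,\bar g(x';y)}{\int_{x'}p(x')\,\bar g(x';y)} .$$
This describes a prior, followed by a channel, followed by its Bayesian inverse. The sets $\{x\}$ and $\{x'\}$ are cancellable twins.

### Admissible networks

An atom is deterministic if its box is. A set $S$ is **closed** if every deterministic atom with inputs in $S$ has its outputs in $S$.

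**Definition 3.5.** The **admissible** networks are generated from the empty network by renaming and by two operations:

(a) attaching a block $\int_y g(z;y)$, where for deterministic $g$ no atom $g(z;-)$ may already be present;

(b) gluing two admissible networks over a set that is closed in both.

A **configuration** $(D,w)$ is an admissible network with a tuple of its variables. Two configurations $(D,w)$ and $(D',w')$ are **equivalent** if some isomorphism $\operatorname{core}_w(D)\cong\operatorname{core}_{w'}(D')$ carries $w$ to $w'$.

Admissible networks are **functional**: a deterministic atom is determined by its box and its inputs. Gluing preserves this, since a deterministic atom with inputs in $S$ lies within $S$ and so belongs to both networks.

## 4. Realizing networks in a Markov category

Fix an interpretation $F$ in a Markov category with conditionals. Division is not available there, so we describe the state belonging to a network by its properties. An atom $g(z;y)$ is **terminal** if no other factor contains a variable of $y$.

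**Definition 4.1.** A state $p$ on the variables of a network $D$ **realizes** $D$ if every retract $R$ of $D$ satisfies the following.

- **(R0)** $R$ is empty, or has two distinct cancellable sets, or has a terminal atom whose output set is cancellable.
- **(R1)** If the variables of $R$ are partitioned as $A\sqcup T\sqcup B$ and no factor of $R$ meets both $A$ and $B$, then $A\perp B\mid T$.
- **(R2)** If $g(z;y)$ is terminal in $R$, then $p_{z,y}=p_z\ltimes F(g)(z)$.

Condition (R0) concerns $D$ alone. We include it so that one induction proves all three.

**Theorem 4.2.** *Every admissible network $D$ on $V$ has a unique realization $p$. Moreover:*

(a) *Attaching $\int_yg(z;y)$ changes the realization to $p\ltimes F(g)(z)$.*

(b) *A gluing is realized by the conditional product of the two realizations.*

(c) *Equivalent configurations have the same law.*

(d) *Every deterministic atom $s(z;t)$ of $D$ satisfies $p_{V,t}=p\ltimes F(s)(z)$.*

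### Uniqueness

**Lemma 4.3.** *A network has at most one realization.*

*Proof.* We use induction on $|V|$. If $K$ is cancellable, then $p_{V\setminus K}$ realizes $D-K$ and is therefore determined. Suppose that $K\ne L$ are both cancellable. By Lemma 3.2 and (R1), $p$ is the conditional product of $p_{V\setminus K}$ and $p_{V\setminus L}$. Otherwise (R0) gives a terminal atom $g(z;y)$ with $y$ cancellable. Then (R1), (R2) and (P3) give $p=p_{V\setminus y}\ltimes F(g)(z)$. ∎

Call a state $p$ on $V$ **correct on** $U\subseteq V$ if $\operatorname{core}_U(D)$ has a realization with marginal $p_U$. By Lemma 4.3, $p_U$ is then determined by this core. If $p$ restricts to a realization of a retract containing $U$, then it is correct on $U$.

### Attaching a block

**Lemma 4.4.** *Let $K$ be cancellable in a network $D$ on $V$, and put $S=\partial K$. Let $p$ be a state on $V$ such that $p_{V\setminus K}$ realizes $D-K$ and*
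$$K\perp V\setminus(K\cup S)\mid S.\tag{4.1}$$
*Assume also one of the following:*

(i) *$K$ is the output set of a terminal atom $g(z;y)$, and $p_{z,y}=p_z\ltimes F(g)(z)$.*

(ii) *$p$ is correct on $K\cup S$.*

*Then $p$ realizes $D$.*

*Proof.* We use induction on $|V|$. Put $C=\operatorname{core}_{K\cup S}(D)$. Cancellations away from $K\cup S$ do not affect the factors meeting $K$, so $C_K=D_K$. We first verify the three conditions for $R=D$.

*Condition (R0).* This is clear in case (i), and also if there is a second cancellable set. Otherwise $D=C$, which has a realization by (ii).

*Condition (R1).* Let $V=A\sqcup T\sqcup B$ be as in (R1). Subscripts $1$ and $0$ denote the parts inside and outside $K$. The block of $K$ is a factor with variable set $S$, so by symmetry we may assume $B\cap S=\emptyset$. In case (i), we may assume $B\cap(K\cup S)=\emptyset$, since $K\cup S$ is the variable set of an atom.

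With $T'=T\cap(K\cup S)$, we have
$$B_1\perp (K\cup S)\setminus(B_1\cup T')\mid T'.\tag{4.2}$$
This is vacuous in case (i). In case (ii) it follows from (R1) for $C$, where all neighbours of $B_1$ lie in $B_1\cup T'$.

The rest uses only (P1). By (4.1), $B_1$ is independent of $V\setminus(K\cup S)$ given $(K\cup S)\setminus B_1$. Combining this with (4.2) gives $B_1\perp V\setminus(B_1\cup T')\mid T'$, and hence
$$B_1\perp A\mid T\cup B_0.\tag{4.3}$$
Next, (R1) for $D-K$ gives $B_0\perp A_0\mid T_0$, and (4.1) gives $B_0\perp A_1\cup T_1\mid A_0\cup T_0$. Therefore $B_0\perp A\cup T_1\mid T_0$, and so $B_0\perp A\mid T$. Together with (4.3), this proves $B\perp A\mid T$.

*Condition (R2).* Let $g'(z';y')$ be terminal in $D$. Then $y'$ is disjoint from $S$, because $S$ is the variable set of a block. If $y'$ is also disjoint from $K$, the atom is terminal in $D-K$ and we are done. Otherwise $y'\subseteq K$. In case (i) the atom is then $g(z;y)$. In case (ii) it is terminal in $C$ and lies within $K\cup S$. Either way, the required equation holds.

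*Proper retracts.* It remains to show that $p_{V\setminus L}$ realizes $D-L$ for every cancellable $L\neq K$. By Lemma 3.2, $L$ is disjoint from $K\cup S$.

If $L$ is not a twin of $K$, then $K$ is cancellable in $D-L$, and $(D-L)-K$ is a retract of $D-K$. The core over $K\cup S$ is still $C$. All hypotheses thus pass to $D-L$ and $p_{V\setminus L}$, and induction applies.

If $L$ is a twin of $K$, let $\sigma$ be the automorphism exchanging them. It carries $p_{K\cup S}$ to $p_{L\cup S}$. In case (i), this follows from (R2). In case (ii), it follows because $p$ is correct on both sets and $\sigma$ identifies their cores.

Put $W=V\setminus(K\cup L)$. By (R1), the states $p_{V\setminus L}$ and $p_{V\setminus K}$ are the conditional products of $p_W$ with $p_{K\cup S}$ and with $p_{L\cup S}$, respectively. So $\sigma$ carries $p_{V\setminus K}$ to $p_{V\setminus L}$. It also carries $D-K$ to $D-L$, which finishes the proof. ∎

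### Existence

*Proof of Theorem 4.2.* We use induction on the construction of the network. Lemma 4.4(i) gives existence in (a).

For (b), let $p,p'$ realize $D,D'$. Their marginals on $S$ agree by Lemma 4.3, so their conditional product $p^*$ exists. In the notation of the gluing construction, put $V_i'=S\cup K_1\cup\dots\cup K_i$. Let $D_i$ be the network on $V\cup V'_i$ obtained after $i$ attachments. We show by induction on $i$ that the marginal of $p^*$ realizes $D_i$, using Lemma 4.4(ii).

Apply (R1) to $C$ if $i\le m$, and to the retract of $D'$ on $V_i'$ otherwise. This gives
$$K_i\perp V'_{i-1}\setminus\partial K_i\mid\partial K_i .$$
The conditional product satisfies $K_i\perp V\setminus S\mid V'_{i-1}$. Together these give (4.1). By Lemma 3.3, the networks $D_i$, $D^*$ and $D'$ have the same core over $K_i\cup\partial K_i$. Since $p'$ realizes $D'$, the state is correct on this set. This proves (b).

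Uniqueness and (c) follow from Lemma 4.3.

For (d), the equation $p_{z,t}=p_z\ltimes F(s)(z)$ holds when the atom is attached, and later operations preserve marginals. As $F(s)$ is deterministic, we get $p_{z,t,t}=p_{z,t}\ltimes F(s)(z)$. Now apply (P3) with $S=z\cup t$. ∎

## 5. Separating networks

This section proves the converse of Theorem 4.2(c). It concerns interpretations, so no constraint is placed on conditional boxes.

**Theorem 5.1.** *Given finitely many pairs of inequivalent configurations with matching sorts, there is an interpretation in $\mathsf{FinStoch}$, using nonempty sets, under which the two configurations in each pair have different laws.*

It suffices to treat one pair. Indeed, by Theorem 4.2(a) and (b), the realization for a product of interpretations is the product of the realizations. We first ignore determinism and restore it at the end.

A **weight system** consists of a nonempty finite set $\Omega$, used for all sorts, and a positive function on $\Omega^{k+\ell}$ for each box with $k$ inputs and $\ell$ outputs. Reading integrals as sums turns a fraction $D$ into a positive function $[D]$ on $\Omega^V$. Cancelling $K$ amounts to summing over $K$. Hence a network gives a probability distribution, and its retracts give marginals.

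Attaching $\int_y g(z;y)$ multiplies $[D]$ by the normalized weight $\bar g$. A gluing satisfies $[D^*]=[D][D']/[D']_S$.

**Proposition 5.2.** *If $(D,w)$ and $(D',w')$ are inequivalent, then $[D]_w\ne[D']_{w'}$ for some weight system.*

The idea is to pass to a ring in which $\psi^q=1$ for every block $\psi$. Dividing by $\psi^e$ then becomes multiplying by $q-e$ copies of $\psi$, much as in the replica method of statistical physics.

### Flattening

Fix $M\geq1$ and a prime $q>2M$. In this subsection, all fractions have at most $M$ variables and contain each block at most $M$ times. The same is assumed recursively of the fractions inside blocks.

The **flattening** $D^\flat$ is a fraction with empty denominator, defined recursively. It contains the variables and atoms of $D$. For each block $\int_KE$ of multiplicity $e$, it also contains $q-e$ copies of $E^\flat$, which share the variables of the block and are otherwise disjoint. The new variables of one such copy form a **limb**.

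By induction, each limb is connected and its boundary is the variable set of its block. So the limbs are the components of the complement of $V$ in $D^\flat$. If $D$ is a network, every variable of $D^\flat$ occurs in an atom.

**Lemma 5.3.** *Let $D$ and $D'$ be $U$-reduced. Call a nonempty connected set of variables of $D^\flat$* **replicated** *if it is disjoint from $U$ and has more than $M$ pairwise disjoint twins.*

(a) *The variables of $D$ are exactly those of $D^\flat$ that lie in no replicated set.*

(b) *If $D^\flat\cong D'^\flat$ over $U$, then $D\cong D'$ over $U$.*

(c) *$D^\flat$ has no automorphism of order $q$ over $U$.*

*Proof.* We use simultaneous induction on the number of variables of $D^\flat$ outside $U$.

(a) Every limb is replicated, since $q-e>M$. Suppose that a replicated set $W$, with boundary $T$, meets $V$. One of its twins $W'$ is disjoint from $V$, and so lies in a limb $\Lambda$ of some block $\psi=\int_{K'}E$. In particular $T\subseteq\Lambda\cup\partial\Lambda$. There are two cases.

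- Suppose that $T$ is disjoint from $\Lambda$. Then $W'=\Lambda$ and $T=\partial\Lambda\subseteq V$. The set $W$ is a different component of the complement of $T$. It consists of $K=W\cap V$ and the limbs of the blocks meeting $K$. Thus $\partial K=T$ and $(D_K)^\flat\cong E^\flat$ over $T$. Both $D_K$ and $E$ are $T$-reduced, and the induction hypothesis applies because $W$ omits $\Lambda$. By (b), $\int_KD_K=\psi$. So $K$ is cancellable, although it is disjoint from $U$.
- Suppose that $T$ meets $\Lambda$. Then $W$ meets $\Lambda\cup\partial\Lambda$. Since $W$ is connected and meets $V$, it meets $\partial\Lambda$. Any other limb $\Lambda'$ of $\psi$ is connected, adjacent to $W$ and disjoint from $T$, so it is contained in $W$. This gives $|W|>|\Lambda'|=|\Lambda|\ge|W'|=|W|$.

Both cases are contradictory.

(b) By (a), an isomorphism of the flattenings identifies the variables of $D$ and $D'$. It therefore identifies their atoms and matches their limbs. By induction, matched limbs come from equal blocks. Counting limbs recovers the multiplicities.

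(c) An automorphism of order $q$ preserves $V$ by (a), and fixes it pointwise because $|V|<q$. As in (b), it permutes the limbs of each block. There are fewer than $q$ of these, so it preserves each one. By induction it is trivial on every limb, a contradiction. ∎

### Counting modulo $q$

*Proof of Proposition 5.2.* If $w$ and $w'$ have different patterns of repetition, any weight system with $|\Omega|\ge2$ works. Otherwise, rename variables so that $w=w'$, and let $U$ be its set of entries. Replace $D,D'$ by their $U$-cores, and choose $M$ and $q$ as above. By Lemma 5.3(b), the flattenings are not isomorphic over $U$. By symmetry, assume that $D^\flat$ has at least as many atoms as $D'^\flat$, and at least as many variables in case of a tie.

Choose $\Omega$ containing the variables of $D^\flat$, with $|\Omega|\equiv1\pmod q$. Give each relevant box $g$ the weight $1+t_{g,\omega}$ at the tuple $\omega$, where the $t_{g,\omega}$ are indeterminates. Evaluate $[D]_U$ and $[D']_U$ at the inclusion $U\to\Omega$. It suffices to show that the two resulting rational functions differ, since they then differ at some positive value of $t$.

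Let $\mathcal O$ be the ring of quotients of integer polynomials in $t$ whose denominator has constant term prime to $q$. It maps to
$$\mathcal R=\mathbb F_q[t]\big/\big(t_{g,\omega}^2:\text{all }g,\omega\big).$$
By induction on depth, every value of a block $\int_KE$ is a unit of $\mathcal O$ whose image has constant term $1$. Indeed, it is a sum of $|\Omega|^{|K|}\equiv1$ such units. Every element of $\mathcal R$ with constant term $1$ has $q$-th power $1$. We may therefore replace $\psi^{-e}$ by $\psi^{q-e}$ throughout, and the image of the first rational function is
$$\sum_h\ \prod_{g(z;y)\text{ in }D^\flat}\big(1+t_{g,h(z,y)}\big).$$
Here $h$ ranges over the maps from the variables of $D^\flat$ to $\Omega$ that fix $U$. The same formula holds for $D'$.

Consider the squarefree monomial $\prod t_{g,(z,y)}$, taken over the atoms of $D^\flat$. In either sum, a map $h$ contributes to its coefficient exactly when it sends the atoms bijectively onto those of $D^\flat$. Every variable occurs in an atom, so our choice of $D$ forces such an $h$ to be an isomorphism onto $D^\flat$.

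The coefficient for $D'$ is thus zero. The coefficient for $D$ is the number of automorphisms of $D^\flat$ over $U$. This is nonzero modulo $q$, by Lemma 5.3(c) and Cauchy's theorem. ∎

### Deterministic boxes

We now replace the kernel $\bar s$ of each deterministic box by a random function on a larger set, and use a second moment argument.

*Proof of Theorem 5.1.* Fix weights as in Proposition 5.2. Let $m$ exceed the number of steps used to construct the two networks. Only the finitely many boxes used in these steps matter. Put $N_m=n$ and $N_\ell=2^{N_{\ell+1}}$ for $\ell<m$. All limits below are for $n\to\infty$.

Interpret every sort as the set of triples consisting of a **colour** in $\Omega$, a **level** $\ell\in\{0,\dots,m\}$ and a **tag** in $\{1,\dots,N_\ell\}$. Interpret the boxes as follows.

- A generic or conditional box $g$ draws its output colours from $\bar g$. Its outputs have level $0$ and independent uniform tags.
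- A deterministic box $s$ is a function $H_s$. Its outputs have level one more than the largest input level, capped at $m$, or level $0$ if there are no inputs. Independently for each $s$ and each tuple of input values, we choose the output colours from $\bar s$ and the tags uniformly.

Each value of the random table $H=(H_s)$ gives an interpretation. By induction on the construction, every variable has an almost surely constant level, which depends on neither $H$ nor $n$. In a gluing, the levels on $S$ agree because the marginals agree. The cap is never reached, so the outputs of each deterministic atom have higher level than its inputs.

We take densities and integrals with respect to the law of $H$, counting measure on colours, and uniform probability on tags. For a deterministic atom $e=s(z;t)$ with output level $\ell$, put
$$\xi_e=\frac{N_\ell^{|t|}\;\mathbf 1\{H_s(z)=t\}}{\bar s(z;t)},$$
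where $\bar s$ is evaluated on the colours. Consider any fixed finite functional family of deterministic atoms obeying the rule for levels. For fixed colours, we claim that
$$\mathbb E\prod_e\xi_e\longrightarrow1,\tag{5.1}$$
where the expectation is over $H$ and the tags.

Say that two variables collide if they have the same level and tag. In the absence of collisions, distinct atoms consult distinct entries of $H$, so the expectation over $H$ is $1$. The probability that $\ell$ is the least level of a collision is $O(1/N_\ell)$. In that event, an atom sharing its table entry with another has an input of level at least $\ell$, and hence outputs of level greater than $\ell$. The factors of such atoms are bounded by a fixed polynomial in $N_{\ell+1}$, and there are none if $\ell=m$. The other factors are independent with mean $1$. Since $N_\ell=2^{N_{\ell+1}}$, this proves (5.1).

For a network $D$ in the construction, let $P_D$ be the joint density of $H$ and the realization. Put $Q_D=[D]\prod_e\xi_e$, with $e$ ranging over the deterministic atoms of $D$. We show by induction that
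$$\|P_D-Q_D\|_1\longrightarrow0.\tag{5.2}$$
Attaching an atom multiplies both functions by the same kernel density, which preserves the distance.

For a gluing, put
$$\rho=\frac{[D']}{[D']_S}\prod_e\xi_e ,$$
with $e$ ranging over the deterministic atoms of $D'$ not lying within $S$. Let $r$ be the integral of $\rho$ over $V'\setminus S$, and write $\rho=r\kappa$ with $\kappa$ a kernel density. Then $Q_{D^*}=Q_D\,r\kappa$, and $Q_{D'}$ is its own $(H,S)$-marginal times $\kappa$.

Let $k$ be a conditional density of $P_{D'}$ given $(H,S)$, so that $P_{D^*}=P_Dk$. Write $P_S$ for the common $(H,S)$-marginal of $P_D$ and $P_{D'}$. Then
$$\|P_D(k-\kappa)\|_1=\|P_{D'}-P_S\kappa\|_1\le2\|P_{D'}-Q_{D'}\|_1,$$
and consequently
$$\|P_{D^*}-Q_{D^*}\|_1\le 2\|P_{D'}-Q_{D'}\|_1+\|P_D-Q_D\|_1+\int Q_D\,|1-r| .$$

For $j=0,1,2$, expand $\int Q_Dr^j$ using $j$ disjoint copies of $V'\setminus S$. The resulting family of deterministic atoms is functional, because $S$ is closed. The remaining factors form a probability distribution on colours. So (5.1) gives $\int Q_Dr^j\to1$, and hence $\int Q_D(1-r)^2\to0$. By the Cauchy–Schwarz inequality, the last term above tends to zero. This proves (5.2).

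By (5.1) and (5.2), the law of the colours in the realization of $D$, averaged over $H$, tends to $[D]$. For large $n$, the averaged laws of our two configurations therefore differ. So their laws differ for some $H$. ∎

## 6. Normal forms and completeness

### Executing a diagram

We define how to execute a diagram on a configuration $(D,z)$ whose tuple matches its inputs. The result is a configuration $(D^*,y)$ whose variables include the variables $V$ of $D$. The boxes are executed one at a time, in any order compatible with the wiring, and each wire is assigned a variable.

An **elementary step** for a box $g$ at a tuple $z$ is defined as follows. If $g$ has no outputs, do nothing. If $g$ is deterministic and an atom $g(z;y)$ is present, return $y$. Otherwise attach $\int_yg(z;y)$ and return $y$. By Theorem 4.2, the realizations $p$ and $p^*$ before and after the step satisfy
$$p^*_{V,y}=p\ltimes F(g)(z)\tag{6.1}$$
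for every interpretation $F$.

Generic and deterministic boxes are executed by elementary steps. A conditional box $c$ with inputs $(x,a)$ is executed by recursion on rank:

1. Execute $f_c$ on $(D,a)$, obtaining $(D',(x',y))$.
2. **Test** whether $(D,(x,a))$ and $(D',(x',a))$ are equivalent. If not, forget $D'$, perform an elementary step for $c$ in $D$, and stop.
3. Otherwise, rename the variables of $D'$ so that $(x',a)$ becomes $(x,a)$ and all others are fresh. Let $S$ be the set of shared variables.
4. While one of the two networks has a deterministic atom with box $s$, inputs $u$ in $S$ and some output outside $S$, perform the elementary step for $s$ at $u$ in both networks. Identify the returned tuples $t$ and $t'$ by renaming in $D'$, and add their entries to $S$.
5. Glue the two networks over $S$ and return $y$.

Step 4 needs justification. By (6.1) and Theorem 4.2(c), the configurations $(D,(S,t))$ and $(D',(S,t'))$ have the same law under every interpretation in $\mathsf{FinStoch}$. By Theorem 5.1 they are equivalent. So the renaming is possible, and the cores over the enlarged $S$ are again isomorphic. Each round reduces the total number of variables outside $S$, so the loop ends with $S$ closed in both networks.

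**Proposition 6.1.** *Let $F$ be a model in a Markov category with conditionals. If executing $\alpha$ on $(D,z)$ gives $(D^*,y)$, then $p^*_{V,y}=p\ltimes F(\alpha)(z)$.*

*Proof.* We use induction on the largest rank of a box in $\alpha$. It suffices to prove (6.1) for each box, since all earlier wires are assigned variables of the current network. The only new case is a conditional box whose test succeeds.

Let $p'$ realize $D'$. The induction hypothesis and the definition of a conditional give
$$p'_{a,x',y}=p'_a\ltimes F(f_c)(a)=p'_{a,x'}\ltimes F(c)(x',a).$$
After step 3, we thus have $p'_{S,y}=p'_S\ltimes F(c)(x,a)$. A round of step 4 extends both $p'_{S,y}$ and $p'_S$ by $F(s)(u)$. Since extensions commute, the equation is preserved. Theorem 4.2(b) and (P3) now give (6.1). ∎

For $\alpha:A\to B$, adjoin a new generic box $\omega:I\to A$ and put
$$\alpha^\sharp=(\mathrm{id}_A\otimes\alpha)\circ\mathsf{copy}_A\circ\omega .$$

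**Definition 6.2.** The **normal form** of $\alpha$ is the equivalence class of the configuration obtained by executing $\alpha^\sharp$ on the empty configuration.

The proof below allows arbitrary choices in the two executions. Applying it with $\beta=\alpha$ shows that the normal form does not depend on these choices.

### Constructing a Borel model

We pass from a finite interpretation to its countable power. Distinct laws then become mutually singular, so a failed test evaluates a conditional where we are free to prescribe it.

**Proposition 6.3.** *Fix finitely many executions of states on the empty configuration. Let $G$ be an interpretation in $\mathsf{FinStoch}$, using nonempty sets, that distinguishes the two configurations in every failed test, including those in recursive calls. Then there is a model $F$ in $\mathsf{BorelStoch}$, using nonempty spaces, such that the $F$-realization of every network in these executions is the countable independent power of its $G$-realization.*

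*Proof.* On sorts and on generic and deterministic boxes, put $F=G^{\mathbb N}$. We define $F(c)$ for conditional boxes $c$ by induction on rank. The kernel $k=F(f_c)_X$ is then already defined.

For each failed test $i$ of $c$, let $\mu_i$ and $\nu_i$ be the countable powers of the $G$-laws of $(D,(x,a))$ and $(D',(x',a))$. These two finite laws differ. By the strong law of large numbers, there is a Borel set $Z_i$ with $\mu_i(Z_i)=1$ and $\nu_i(Z_i)=0$. Write $Z_i^a$ for its section at $a$, and put
$$Z=\bigcup_i\big\{(x,a)\in Z_i:\ k(Z_i^a\mid a)=0\big\}.$$
This set is Borel, and $k(Z^a\mid a)=0$ for every $a$. Take any conditional of $F(f_c)$ and redefine it to be $G(c)^{\mathbb N}$ on $Z$. The result is still a conditional, and we call it $F(c)$. Thus $F$ is a model.

We prove the claim about realizations in the order in which the networks are constructed, using Theorem 4.2. It is preserved by elementary steps for generic and deterministic boxes. It is preserved by gluing, because conditional products commute with independent powers.

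Now consider the elementary step after a failed test $i$. The claim already holds for $D$ and $D'$, so the $F$-laws of $(x,a)$ and $(x',a)$ are $\mu_i$ and $\nu_i$. By Proposition 6.1, they have the same $a$-marginal, and $\nu_i$ is its extension by $k$. Since $\nu_i(Z_i)=0$, we have $k(Z_i^a\mid a)=0$ for almost every $a$. Hence $\mu_i(Z)=1$. So $F(c)$ acts almost surely as $G(c)^{\mathbb N}$ in this step, as required. ∎

### Proof of Theorem 2.2

The implication (a)⇒(b) is immediate.

For (b)⇒(c), suppose that the executions of $\alpha^\sharp$ and $\beta^\sharp$ give inequivalent configurations. By Theorem 5.1, some $G$ distinguishes this pair as well as the pairs in all failed tests. Take $F$ from Proposition 6.3. By Proposition 6.1, $F(\alpha^\sharp)$ and $F(\beta^\sharp)$ are powers of distinct laws. Therefore $F(\alpha)\ne F(\beta)$.

For (c)⇒(a), let $F$ be a model in $\mathsf C$ and put $W=F(A)$. We use the parametric Markov category $\mathsf C_W$ of [4]. Its morphisms $X\to Y$ are the morphisms $W\otimes X\to Y$ of $\mathsf C$, with the parameter copied to all components of a composite. It has conditionals, obtained from those of $\mathsf C$ by treating $W$ as an extra input. The model $F$ induces a model in $\mathsf C_W$, which we extend by sending $\omega$ to $\mathrm{id}_W$.

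By Proposition 6.1 and Theorem 4.2(c), $\alpha^\sharp$ and $\beta^\sharp$ have the same value in this model. This says
$$(\mathrm{id}\otimes F(\alpha))\circ\mathsf{copy}=(\mathrm{id}\otimes F(\beta))\circ\mathsf{copy},$$
and discarding the first output gives $F(\alpha)=F(\beta)$.

Finally, execution terminates and involves only finitely many cancellations and isomorphism tests of finite expressions. So (c) is decidable. ∎

**Remark 6.4.** Without conditional boxes, $G$ is itself a model. In that case $\mathsf{FinStoch}$ can replace $\mathsf{BorelStoch}$ in Theorem 2.2.

## 7. Free Markov categories with conditionals

Since conditionals are not unique, a universal property needs a **choice of conditionals**, assigning one to each $f:A\to X\otimes Y$ with specified $X$ and $Y$.

Let $\Sigma_0=\Sigma$ consist of generic and deterministic boxes. To form $\Sigma_{n+1}$, consider each triple $(A,X,Y)$ and each normal form of a diagram $A\to X\otimes Y$ over $\Sigma_n$ that has not yet been treated. Adjoin one conditional box for a representative diagram. Let $\mathsf{FreeCond}_\Sigma$ be the category of diagrams over $\bigcup_n\Sigma_n$, identified when their normal forms agree.

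**Theorem 7.1.** *$\mathsf{FreeCond}_\Sigma$ is a Markov category with a choice of conditionals.*

(a) *Every interpretation of $\Sigma$ in a strict Markov category with a choice of conditionals extends uniquely to a strict Markov functor on $\mathsf{FreeCond}_\Sigma$ that preserves the choices.*

(b) *If $\Sigma$ is countable, there is a faithful Markov functor $\mathsf{FreeCond}_\Sigma\to\mathsf{BorelStoch}$.*

*Proof.* By Theorem 2.2, equality of normal forms is a monoidal congruence containing the defining equations of the deterministic and conditional boxes. The adjoined boxes therefore provide a choice of conditionals.

(a) We must recursively send each adjoined box $c$ to the chosen conditional of the image of $f_c$. This defines a model, which factors through the quotient by Theorem 2.2. It preserves the choices by construction.

(b) For each of the countably many pairs of distinct parallel morphisms, the proof of Theorem 2.2 gives a separating model with nonempty Borel spaces. Interpret each sort by the product of these spaces and each box by the independent product of these kernels. Every diagram is then sent to the product of its values. So this is a model, and it separates all pairs. ∎

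We now return to the categories of Fritz and Liang, in which all boxes are generic. Boxes without outputs do not affect $\mathsf{FreeMarkov}_\Sigma$, so we omit them.

**Corollary 7.2.** *Let $\Sigma$ be a monoidal signature in which every box has an output.*

(a) *$\mathsf{FreeMarkov}_\Sigma$ embeds faithfully into $\mathsf{FreeCond}_\Sigma$. In particular, it is positive and causal.*

(b) *It has conditionals if and only if every box has exactly one output and no sort is both an input sort of a box and an output sort of a box.*

(c) *It is representable if and only if $\Sigma$ has no boxes.*

*Proof.* (a) The network of $\alpha^\sharp$ has one atom and one normalizing block for each box. A cancellable set disjoint from the output tuple would be the output set of an eliminable box. Since $\alpha$ is normalized, the network is its own core, and $\alpha$ can be read off from its atoms and its output tuple.

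Positivity and causality are implications between equations, and they follow from the existence of conditionals [2, Section 11]. So they pass to Markov subcategories.

(b) Under the stated condition, every box in a diagram $f:A\to X\otimes Y$ is fed only by input wires. A conditional is obtained by copying those $Y$-wires that are inputs or $X$-wires, and running the boxes for the other $Y$-wires on $A$.

Conversely, suppose that $f$ has a conditional. A $Y$-wire that is neither an input nor an $X$-wire must be produced by a box of that conditional. No directed path leads from such a box to an $X$-wire. This fails if $f$ is a box with at least two outputs, split nontrivially into $X$ and $Y$. It also fails if $f$ feeds one box into another, with $Y$ the connecting wire and $X$ an output of the second box.

(c) Without boxes the category is cartesian, and hence representable.

In general, if $\alpha$ has $n$ boxes, then $\mathsf{copy}\circ\alpha$ and $(\alpha\otimes\alpha)\circ\mathsf{copy}$ are normalized and have $n$ and $2n$ boxes. So deterministic morphisms have no boxes. Representability provides, for every $B$, a morphism $\mathsf{samp}:PB\to B$ such that each morphism into $B$ is $\mathsf{samp}\circ d$ with $d$ deterministic. All morphisms into $B$ then have as many boxes as $\mathsf{samp}$. If $B$ is the codomain of a box $g$, this is contradicted by $g$ and $\mathrm{id}_B$. ∎

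## 8. Conditional independence in generalized causal models

Fritz and Liang proposed string diagrams as causal models, and Fritz and Klingler [3] developed $d$-separation for them. Cores give a criterion that also applies after conditioning. In the following statement, the requirement that $T$ be closed is vacuous when there are no deterministic boxes.

**Theorem 8.1.** *Let $\alpha$ be a state over a signature with conditionals, and let $(D,w)$ be the result of executing it. Let $A,B,T$ be disjoint sets of entries of $w$, with $T$ closed in $D$. The following are equivalent:*

(a) *$A\perp B\mid T$ holds in $F(\alpha)$ for every model in every Markov category with conditionals.*

(b) *It holds for every model in $\mathsf{BorelStoch}$.*

(c) *Every path from $A$ to $B$ in $\operatorname{core}_{A\cup B\cup T}(D)$ meets $T$.*

*Proof.* If (c) holds, then $A$ and $B$ extend to a partition of the variables of the core as in (R1). This gives (a), which implies (b).

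Suppose that (c) fails. Glue $D$ over $T$ to a copy of itself, obtaining $D^*$, and let $B'$ be the copy of $B$. The set $T$ separates $A$ from $B'$ in $D^*$, and hence in its core over $A\cup B'\cup T$. So $(D,(A,T,B))$ and $(D^*,(A,T,B'))$ are inequivalent.

Under every interpretation, the law of the second configuration is the conditional product of the $(A,T)$- and $(T,B)$-marginals of the first. By Theorem 5.1, choose $G$ distinguishing these two configurations and the pairs in all failed tests. Then the independence fails in the $G$-realization of $D$, and therefore also in its countable power. Propositions 6.1 and 6.3 give a model contradicting (b). ∎
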